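\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\wh}{\widehat}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\ur}{\mathrm{ur}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cha}{char}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\dlog}{dlog}

\title{Wild ramification and the local-global Galois theory\\ of semi-global fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
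\maketitle

\begin{abstract}
Let $F$ be the function field of a curve over a complete discretely valued field $K$, and let $F_P$ be the fraction field of the complete local ring at a closed point of a normal model. We determine, in all characteristics, which finite separable extensions of $F_P$ come from $F$. In residue characteristic $p>0$ we show that the kernel of $\Gal(F_P)\to\Gal(F)$ is a free profinite product of pro-$p$ groups, and that the map has no section over its image. The kernel is the free quasi-$p$ group of rank $|K|$, unless $K$ has mixed characteristic and a residue field of infinite $p$-rank, in which case it has infinite cohomological dimension.
\end{abstract}

\section{Introduction}

Let $K$ be a complete discretely valued field with residue field $k$, let $F$ be a one-variable function field over $K$, and let $\mc X$ be a normal projective model of $F$. A closed point $P$ of $\mc X$ gives an overfield $F_P$ of $F$, the fraction field of the complete local ring at $P$. The basic example is $k((t))(x)\subset k((x,t))$. Harbater, Hartmann, Krashen, Parimala and Suresh proved in \cite{HHKPS} that $\Gal(F_P)\to\Gal(F)$ is injective exactly when $\cha(k)=0$. They also proved that all finite separable extensions of $F_P$ come from $F$ exactly when, in addition, no component of the closed fiber has two branches at $P$. Outside these cases two questions remain. Which extensions of $F_P$ come from $F$? And what is the kernel $N_P$ of $\Gal(F_P)\to\Gal(F)$? We treat both questions for arbitrary $K$, $\mc X$ and $P$.

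The answer to the first question depends only on inertia along the closed fiber. An extension descends if and only if, for each component through $P$, it has the same inertial type along all branches of that component, and this type is rational over the function field of the component (Theorem~\ref{descent}). For tame extensions the condition is an equality of ramification indices (Corollary~\ref{tame}).

For the second question, let $\cha(k)=p>0$. Each branch $\wp$ at $P$ gives a completion $F_\wp$ of $F_P$, and the kernel $N_\wp$ of $\Gal(F_\wp)\to\Gal(F)$ is a pro-$p$ group. Our main result, Theorem~\ref{main}, says that $N_P$ is a free profinite product of conjugates of the groups $N_\wp$. Its finite quotients are precisely the quasi-$p$ groups, that is, the groups generated by their $p$-subgroups. If $\cha(K)=p$ or $[k:k^p]<\infty$, then $N_\wp$ is free pro-$p$ of rank $m=|K|$, and there is an exact sequence
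\[
1\longrightarrow p(\Pi_m)\longrightarrow\Gal(F_P)\longrightarrow\Gal(F).
\]
Here $\Pi_m$ is the free profinite group of rank $m$, and the \emph{free quasi-$p$ group} $p(\Pi_m)$ is the closed subgroup generated by its Sylow $p$-subgroups. Thus the kernel is the same for all points on all models of all curves over $\mathbb Q_p$ or $\mathbb F_p((t))$. The hypothesis on $K$ is necessary: without it $N_\wp$ and $N_P$ have infinite cohomological dimension. In that case the free product decomposition still holds, but we do not identify the factors up to isomorphism. Finally, $\Gal(F_P)$ never splits over $N_P$, whereas $\Gal(F_\wp)$ splits over $N_\wp$ if and only if $\cha(K)=p$ (Theorem~\ref{sections}).

Earlier descent results in residue characteristic $p$ avoid wild ramification along the closed fiber. Harbater and Stevenson treated Galois extensions of $k((x,t))$ that are unramified along $t=0$ \cite[Lemma~5.2]{HS}, and \cite[Remark~2.7]{HHKPS} covers Galois extensions of degree prime to $p$ in the unibranched case. Sa\"{\i}di \cite{Sa} proved related compactification results for covers of formal fibers. That $N_P$ and $N_\wp$ are nontrivial is part of \cite[Theorem~3.2]{HHKPS}, and our computation of the rank of $N_\wp$ develops the Artin--Schreier and Kummer examples given there.

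Our main tool is patching over fields \cite{HH}, including its version for exceptional divisors \cite{HHK}. Solving embedding problems by patching in cyclic covers is an idea of Harbater \cite{Ha} and Pop \cite{Po}. The transfinite back-and-forth argument is modeled on the characterizations of free and homogeneous profinite groups by Chatzidakis and Mel'nikov (see \cite[Chapter~25]{FJ} and \cite[Chapter~8]{RZ}). Embedding problems with local conditions were used to recognize free products of decomposition groups, for fields of algebraic numbers, in \cite{FHV}, \cite{Po} and \cite{HJP}. The use of henselian valuations to control sections follows Koenigsmann \cite{Ko2}.

Section~\ref{descent sec} proves the descent criterion. The results on Galois groups are stated in Section~\ref{statements}. We study $N_\wp$ in Section~\ref{branch sec}, carry out the patching construction in Section~\ref{lift sec}, and deduce the structure of $N_P$ in Section~\ref{point sec}. Section~\ref{section sec} concerns splitting.

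\section{Descent of extensions in arbitrary characteristic}\label{descent sec}

\subsection{Patches and branches}

\begin{notation}
Let $T$ be the valuation ring of $K$, let $t$ be a uniformizer, and put $p=\cha(k)\ge0$. A \emph{semi-global field} is a one-variable function field $F$ over $K$. A \emph{normal model} of $F$ is a normal, flat, projective $T$-curve $\mc X$ with function field $F$. Write $X$ for its closed fiber. For a point $Q\in X$, let $R_Q$ be the local ring of $\mc X$ at $Q$, with maximal ideal $\mf m_Q$ and completion $\wh R_Q$, and let $F_Q$ be the fraction field of $\wh R_Q$. For a nonempty connected affine open $U\subset X$, let $F_U$ be the fraction field of the $t$-adic completion of $\bigcap_{Q\in U}R_Q$.

The letter $P$ denotes a closed point of $X$, and $\eta$ a generic point of $X$. A \emph{branch} at $P$ is a height one prime $\wp$ of $\wh R_P$ containing $t$. It \emph{lies on} the point $\eta$ given by its contraction to $R_P$. The completion of $F_P$ at $\wp$ is $F_\wp$, with valuation ring $\wh R_\wp$ and residue field $k(\wp)$. We write $\Gal(L)$ for the absolute Galois group of $L$, and $I_\wp\subset\Gal(F_\wp)$, $I_\eta\subset\Gal(F_\eta)$ for the inertia groups. Finally,
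\[
N_P=\ker\bigl(\Gal(F_P)\to\Gal(F)\bigr),\qquad N_\wp=\ker\bigl(\Gal(F_\wp)\to\Gal(F)\bigr).
\]
\end{notation}

We use the following standard consequences of excellence. The branches at $P$ lying on $\eta$ correspond to the points over $P$ on the normalization of $\overline{\{\eta\}}$. They therefore define inequivalent discrete valuations of $k(\eta)$, with completions $k(\wp)$. The extension $k(\wp)/k(\eta)$ is separable and is not algebraic, and a uniformizer of $F_\eta$ is a uniformizer of $F_\wp$. If $F'/F$ is finite and separable, then $F'\otimes_FF_P=\prod F'_{P'}$, where $P'$ runs over the points above $P$ on the normalization of $\mc X$ in $F'$.

Given finitely many inequivalent discrete valuations on a field $L$, and \'etale algebras of a common degree over the completions, there is an \'etale $L$-algebra inducing all of them. This follows from weak approximation and Krasner's lemma, and we refer to it as \emph{approximation}. It shows in particular that $F_\eta^\sep=F_\eta F^\sep$, $F_\wp^\sep=F_\wp F_P^\sep$ and $k(\wp)^\sep=k(\wp)k(\eta)^\sep$.

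Let $V$ be a union of components of the closed fiber of a normal model. Call a finite set $\mc P$ of closed points of $V$ \emph{admissible} if it meets every component of $V$ and contains every point of $V$ at which two components of the closed fiber meet. Let $\mc U$ be the set of components of $V\smallsetminus\mc P$. A \emph{patching problem} on $(V,\mc P)$ consists of an object over $F_\xi$ for each $\xi\in\mc P\cup\mc U$, together with an isomorphism between the two induced objects over $F_\wp$ for each branch $\wp$ of $V$ at a point of $\mc P$. The objects may be \'etale algebras, or torsors under a finite group. We need three known results.

\begin{prop}\label{known}
\begin{enumerate}[(a)]
\item If $\mc P\subset X$ is admissible, then base change is an equivalence from objects over $F$ to patching problems on $(X,\mc P)$.
\item Let $\mc Y\to\mc X$ be a morphism of normal models of $F$ that is an isomorphism away from $P$, and whose fiber $V$ over $P$ has dimension one. If $\mc P\subset V$ is admissible, then base change is an equivalence from objects over $F_P$ to patching problems on $(V,\mc P)$.
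\item Every \'etale $F_U$-algebra is induced by an \'etale $F$-algebra.
\end{enumerate}
\end{prop}

For (a) and (b) see \cite[Propositions~3.7 and~3.10]{HHK} together with \cite[Theorem~7.1]{HH}. Part (c) is proved in \cite{CHHKPS}; see also \cite[Proposition~2.4]{HHKPS}. It implies that $N_\wp$ is also the kernel of $\Gal(F_\wp)\to\Gal(F_U)$ when $\wp$ lies on a generic point of $U$.

\begin{lemma}\label{inertia}
Let $\wp$ lie on $\eta$, and fix an embedding $F_\eta^\sep\subset F_\wp^\sep$.
\begin{enumerate}[(a)]
\item Let $L\subset F_\eta^\sep$ be finite over $F_\eta$, with valuation ring $\mc O_L$, uniformizer $\pi_L$ and residue field $\lambda$. The valuation ring of $F_\wp L$ is generated by $\wh R_\wp$ and $\mc O_L$. It has uniformizer $\pi_L$ and residue field $k(\wp)\lambda$.
\item The map $I_\wp\to I_\eta$ is surjective with kernel $N_\wp$, and is an isomorphism on tame quotients. In particular $N_\wp$ is a pro-$p$ group, and is trivial if $p=0$.
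\end{enumerate}
\end{lemma}

\begin{proof}
The ring $\wh R_\wp\otimes_{\wh R_\eta}\mc O_L$ is finite and flat over $\wh R_\wp$. Its quotient by $\pi_L$ is $k(\wp)\otimes_{k(\eta)}\lambda$, which is a product of fields by separability. So it is a product of discrete valuation rings with uniformizer $\pi_L$. One of these has fraction field $F_\wp L$, which proves (a).

Since $k(\wp)^\sep=k(\wp)k(\eta)^\sep$, the maximal unramified extensions satisfy $F_\wp^\ur=F_\wp F_\eta^\ur$. Hence $N_\wp=\Gal(F_\wp F_\eta^\sep)$ is the kernel of $I_\wp\to I_\eta$. A finite extension of $F_\eta$ inside $F_\wp^\ur$ has ramification index one and separable residue field extension. Thus $F_\wp^\ur\cap F_\eta^\sep=F_\eta^\ur$, which gives surjectivity. Both tame quotients are cut out by the roots of the same uniformizer.
\end{proof}

It follows that the image of $\Gal(F_\wp)$ in $\Gal(F_\eta)$ is the full preimage of the decomposition group $\Gal(k(\wp))\subset\Gal(k(\eta))$.

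\subsection{A criterion for descent}

\begin{defn}
Let $L$ be a complete discretely valued field with inertia group $I$. An \emph{inertial type} for $L$ is an isomorphism class of finite continuous $I$-sets. The group $\Gal(L)$ acts on inertial types through conjugation on $I$, and a type is \emph{rational} if it is fixed.

Let $E_P$ be an \'etale $F_P$-algebra, let $\wp$ be a branch at $P$ lying on $\eta$, and let $\tau$ be a rational inertial type for $F_\eta$. We say that $E_P$ \emph{has type $\tau$ along $\wp$} if the $I_\wp$-set $\Hom_{F_P}(E_P,F_\wp^\sep)$ is the pullback of $\tau$ under $I_\wp\to I_\eta$. As $\tau$ is rational, this does not depend on the embedding $F_\eta^\sep\subset F_\wp^\sep$.
\end{defn}

\begin{thm}\label{descent}
Let $P$ be a closed point of a normal model of a semi-global field $F$, and let $E_P$ be an \'etale $F_P$-algebra. The following are equivalent, where $\eta$ runs over the generic points of the components of $X$ through $P$.
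\begin{enumerate}[(i)]
\item $E_P\cong E\otimes_FF_P$ for some \'etale $F$-algebra $E$.
\item For each $\eta$ there is an \'etale $F_\eta$-algebra $E_\eta$ with $E_\eta\otimes_{F_\eta}F_\wp\cong E_P\otimes_{F_P}F_\wp$ for all branches $\wp$ at $P$ lying on $\eta$.
\item For each $\eta$ there is a rational inertial type $\tau_\eta$ such that $E_P$ has type $\tau_\eta$ along all branches at $P$ lying on $\eta$.
\end{enumerate}
\end{thm}

The main point is that (iii) implies (ii). We prepare for this with two approximation statements. In both, $\kappa$ is a field of characteristic $p\ge0$ with inequivalent discrete valuations $v_1,\dots,v_r$, and $\mf g_1,\dots,\mf g_r\subset\mf g=\Gal(\kappa)$ are decomposition groups for them. When $p=0$, a $p$-group means a trivial group.

\begin{lemma}\label{approx sections}
Let $1\to W\to\mf h\to\mf g\to1$ be an extension of profinite groups with $W$ finite. Suppose that $W$ contains a $p$-group $W_1$, normal in $\mf h$, such that $\mf h/W_1\cong\mu_e\rtimes\mf g$ over $\mf g$, with $e$ invertible in $\kappa$. Given sections $\sigma_i:\mf g_i\to\mf h$, there is a section $\mf g\to\mf h$ whose restriction to each $\mf g_i$ is $W$-conjugate to $\sigma_i$.
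\end{lemma}

\begin{proof}
We use induction on $|W_1|$. If $W_1=1$, the claim is that $H^1(\mf g,\mu_e)\to\prod H^1(\mf g_i,\mu_e)$ is surjective. This follows from Kummer theory and weak approximation.

Otherwise let $M\neq1$ be the $p$-torsion subgroup of the center of $W_1$. By induction, after conjugating the $\sigma_i$, there is a section of $\mf h/M$ that agrees with each $\sigma_i$ modulo $M$. Replacing $\mf h$ by the preimage of the image of this section, we may assume $W=M$. The extension then splits, because $\cd_p(\mf g)\le1$. It remains to show that $H^1(\mf g,M)\to\prod H^1(\mf g_i,M)$ is surjective.

The module $M$ is a quotient of a module induced from a trivial $\mathbb F_p$-module over an open subgroup of $\mf g$. Since $\cd_p(\mf g_i)\le1$, the functors $H^1(\mf g_i,-)$ preserve surjections of $\mathbb F_p$-modules. By Shapiro's lemma we may therefore assume $M=\Z/p$, after replacing $\kappa$ by a finite separable extension and the $v_i$ by all their extensions. This case follows from Artin--Schreier theory and weak approximation, since the elements $y^p-y$ form an open subgroup of each completion.
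\end{proof}

\begin{prop}\label{approx sets}
Let $L$ be a complete discretely valued field with residue field $\kappa$, and let $D_i$ be the preimage of $\mf g_i$ in $G=\Gal(L)$. Let $\Sigma_i$ be finite $D_i$-sets, all of the same rational inertial type. Then there is a finite $G$-set that is isomorphic to $\Sigma_i$ as a $D_i$-set for every $i$.
\end{prop}

\begin{proof}
Suppose first that the type is transitive, say $I/J$. The normalizer $H$ of $J$ in $G$ is open, and rationality says that $HI=G$. So there is an extension
\[
1\to W\to H/J\to\mf g\to1,\qquad W=(H\cap I)/J .
\]
Let $L'$ be the fixed field of $H$. As a quotient of the inertia group of $L'$, the group $W$ has a normal Sylow $p$-subgroup $W_1$, say of index $e$. Then $(H/J)/W_1$ is the Galois group over $L'$ of the tame extension of $(L')^\ur$ of degree $e$. That extension is generated by an $e$-th root of a uniformizer of $L'$, so the group is $\mu_e\rtimes\mf g$.

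Choose a point of $\Sigma_i$ whose stabilizer in $I$ is $J$, and let $G_i$ be its stabilizer in $D_i$. Then $G_i\cap I=J$ and $G_iI=D_i$. Thus $G_i\subset H$, and $G_i/J$ is the image of a section over $\mf g_i$. Lemma~\ref{approx sections} gives an open subgroup $G_0\subset H$ with $G_0I=G$ such that each $G_0\cap D_i$ is $I$-conjugate to $G_i$. The $G$-set $G/G_0$ is as required.

In general, let $\Theta$ be the finite set of isomorphism classes of orbits that occur in the given type. By rationality it is a $\mf g$-set. Each orbit space $I\backslash\Sigma_i$ is a $\mf g_i$-set over $\Theta$. The size of its fiber over a point of $\Theta$ is independent of $i$ and constant along $\mf g$-orbits. Apply approximation over each field factor of the \'etale $\kappa$-algebra corresponding to $\Theta$. This gives a $\mf g$-set $\bar\Sigma$ over $\Theta$, with $\mf g_i$-isomorphisms $I\backslash\Sigma_i\cong\bar\Sigma$ over $\Theta$.

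Working over one orbit of $\bar\Sigma$ at a time, we may assume $\bar\Sigma=G/G'$, where $G'$ is the Galois group of a finite unramified extension $L'$ of $L$. Taking fibers identifies $G$-sets over $G/G'$ with $G'$-sets. It identifies a $D_i$-set over $G/G'$ with a collection of $(G'\cap g^{-1}D_ig)$-sets, one for each double coset $D_igG'$. These double cosets correspond to the extensions of $v_i$ to the residue field of $L'$. All the sets obtained in this way from the $\Sigma_i$ have the same transitive inertial type, namely the image in $\Theta$ of the base point of $G/G'$. This type is fixed by $G'$, so the first case applies over $L'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{descent}]
Clearly (i) implies (ii). The restriction of a $\Gal(F_\eta)$-set to $I_\eta$ has rational type, so (ii) implies (iii).

Assume (iii). Then $N_\wp$ acts trivially on $\Hom_{F_P}(E_P,F_\wp^\sep)$, so this set carries an action of the image of $\Gal(F_\wp)$ in $\Gal(F_\eta)$. Proposition~\ref{approx sets}, applied to $F_\eta$ and the branches at $P$ lying on $\eta$, gives (ii).

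Assume (ii). By approximation there is an \'etale $F$-algebra $E'$ that induces each $E_\eta$. Thus $E'$ and $E_P$ become isomorphic over $F_\wp$ for each branch $\wp$ at $P$. Choose an admissible set in $X$ containing $P$. In the patching problem induced by $E'$, replace the algebra at $P$ by $E_P$, using these isomorphisms. Proposition~\ref{known}(a) gives (i).
\end{proof}

The next statement shows that in residue characteristic zero the obstruction found in \cite[Remark~2.7(b)]{HHKPS} is the only one.

\begin{cor}\label{tame}
Suppose that $E_P$ is tamely ramified along every branch $\wp$ at $P$. Then $E_P$ descends to $F$ if and only if the multiset of ramification indices of $E_P$ over $\wp$, each counted with its residue degree, depends only on the component on which $\wp$ lies.
\end{cor}

\begin{proof}
This multiset lists the orbit lengths of $I_\wp$. The groups $I_\wp$ and $I_\eta$ have the same procyclic tame quotient. A tame inertial type is therefore determined by its orbit lengths, and in particular is rational.
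\end{proof}

\begin{example}
Let $\cha(k)=p>0$, $F=k((t))(x)$, $F_P=k((x,t))$ and $0\ne a\in k[[x]]$. The extension $y^p-y=a/t$ descends to $F$ if and only if $a^{p-1}\in k(x)$. Indeed, it does not descend if $a$ is transcendental over $k(x)$, by \cite[Lemma~2.12]{HHKPS}. For $b\in k(x)^\sep$, let $\chi_b$ be the character of $I_\eta$ given by $y^p-y=b/t$. The map $b\mapsto\chi_b$ is additive, injective and Galois equivariant. So for algebraic $a$, the type $I_\eta/\ker\chi_a$ is rational exactly when all conjugates of $a$ lie in $\mathbb F_p^\times a$.
\end{example}

\section{Kernels of the local-global maps}

\subsection{Statement of results}\label{statements}

Fix $P$, and write $\Gamma=\Gal(F_P)$ and $N=N_P$. From now on $\wp$ denotes a branch at $P$ unless stated otherwise. Choose embeddings $F_P^\sep\subset F_\wp^\sep$. They identify $\Gal(F_\wp)$ with a decomposition group $\Gamma_\wp\subset\Gamma$, and $N_\wp=N\cap\Gamma_\wp$. Homomorphisms of profinite groups are continuous, and generation is meant topologically.

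\begin{prop}\label{generation}
In any characteristic, $N$ is generated by the $\Gamma$-conjugates of the groups $N_\wp$.
\end{prop}

\begin{proof}
Let $E_P/F_P$ be a finite Galois extension fixed by all $N_\wp$. We must show that $E_P\subset F_PF^\sep$. There is a finite Galois extension $F'/F$ with $E_P\subset F_\wp F'$ for all $\wp$. Write $F_PF'=F'_{P'}$. The algebra $E_P\otimes_{F_P}F'_{P'}$ is split at every branch at $P'$. By Theorem~\ref{descent} it descends to $F'$, and so it is split by $F_PF^\sep$.
\end{proof}

With Lemma~\ref{inertia}(b), this recovers the injectivity theorem of \cite{HHKPS} when $\cha(k)=0$. \emph{For the rest of the paper assume $p>0$, and put $m=|K|=|k|^{\aleph_0}$.} This cardinal is uncountable, and it is also the cardinality of $F_P$, $k(\wp)$ and $F_\wp$. In particular $\Gamma$ and its closed subgroups have at most $m$ open subgroups.

Let $S$ be the disjoint union of the profinite spaces $S_\wp=\Gamma/N\Gamma_\wp$. A \emph{family} in a profinite group $G$ is a continuous map
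\[
\theta:\coprod_\wp S_\wp\times N_\wp\longrightarrow G
\]
such that each $\theta_s=\theta(s,-)$ is a homomorphism. If $G$ is finite, then $\theta_s$ is a locally constant function of $s$. For a continuous map $e:S\to G$, write ${}^e\theta$ for the family $(s,n)\mapsto e(s)\theta_s(n)e(s)^{-1}$. Let $\Phi$ be the profinite group that carries a universal family $\upsilon$. This is the \emph{free profinite product} over $S$ of copies of the groups $N_\wp$; see \cite[Chapter~5]{Ri}.

By \cite[I.1.2]{Se} we can choose coset representatives $\gamma_s\in\Gamma$ that depend continuously on $s\in S$. They give a family $\iota_s(n)=\gamma_sn\gamma_s^{-1}$ in $N$, and hence a homomorphism $\Phi\to N$.

For a profinite group $G$, let $p(G)$ be the subgroup generated by its pro-$p$ subgroups, and call $G$ \emph{quasi-$p$} if $p(G)=G$. Let $\Pi_m$ be the free profinite group on a set of cardinality $m$ converging to $1$.

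\begin{thm}\label{main}
Let $P$ be a closed point of a normal model of a semi-global field over $K$, with $\cha(k)=p>0$ and $m=|K|$.
\begin{enumerate}[(a)]
\item The representatives $\gamma_s$ can be chosen so that $\Phi\to N_P$ is an isomorphism. That is, $N_P$ is the free profinite product of the groups $\gamma_sN_\wp\gamma_s^{-1}$, for all $\wp$ and all $s\in S_\wp$.
\item A finite group is a quotient of $N_P$ if and only if it is quasi-$p$.
\item If $\cha(K)=p$ or $[k:k^p]<\infty$, then each $N_\wp$ is free pro-$p$ of rank $m$, and $N_P\cong p(\Pi_m)$.
\item If $\cha(K)=0$ and $[k:k^p]=\infty$, then $\cd_p(N_\wp)=\cd_p(N_P)=\infty$.
\end{enumerate}
\end{thm}

\begin{thm}\label{sections}
In the same situation:
\begin{enumerate}[(a)]
\item The map $\Gal(F_P)\to\Gal(F_P)/N_P$ has no continuous homomorphic section.
\item The map $\Gal(F_\wp)\to\Gal(F_\wp)/N_\wp$ has such a section if and only if $\cha(K)=p$.
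\end{enumerate}
\end{thm}

\subsection{The kernel at a branch}\label{branch sec}

\begin{lemma}\label{dlog}
Let $\lambda/\kappa$ be a non-algebraic extension of infinite fields of characteristic $p$, with $\lambda$ imperfect and $[\kappa:\kappa^p]<\infty$. Then $\lambda^\times/\kappa^\times\lambda^{\times p}$ has cardinality $|\lambda|$.
\end{lemma}

\begin{proof}
The map $\dlog:\lambda^\times\to\Omega^1_\lambda$ sends $\kappa^\times\lambda^{\times p}$ into a finite-dimensional $\kappa$-subspace. So it suffices to show that its image spans a $\kappa$-space of dimension $|\lambda|$. Choose $z\in\lambda\smallsetminus\lambda^p$. After adding a $p$-th power we may assume that $z$ is transcendental over $\kappa$. The forms $\dlog(z+g^p)=dz/(z+g^p)$ for $g\in\lambda$ are distinct, which suffices if $|\lambda|>|\kappa|$. Those with $g\in\kappa$ are linearly independent over $\kappa$, which suffices if $|\lambda|=|\kappa|$.
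\end{proof}

\begin{prop}\label{branch kernel}
If $\cha(K)=p$ or $[k:k^p]<\infty$, then $N_\wp$ is free pro-$p$ of rank $m$. Otherwise $\cd_p(N_\wp)=\infty$. In all cases $\Z_p$ is a quotient of $N_\wp$.
\end{prop}

\begin{proof}
Let $\wp$ lie on $\eta$, and put $M=F_\wp F_\eta^\sep$, so that $N_\wp=\Gal(M)$.

\smallskip
\emph{Step 1: Freeness.} By Lemma~\ref{inertia}(b) and \cite[I.4.2]{Se}, freeness amounts to $\cd_p(M)\le1$. This holds if $\cha(K)=p$. Suppose that $\cha(K)=0$ and $[k:k^p]<\infty$. The subring $k(\wp)^pk(\eta)$ of $k(\wp)$ is dense, and it is finite-dimensional over the complete field $k(\wp)^p$. So it equals $k(\wp)$. Since $\wh R_\eta$ contains a uniformizer of $\wh R_\wp$, it follows that $\wh R_\wp/p$ is generated as a ring by $p$-th powers and the image of $\wh R_\eta$. By Lemma~\ref{inertia}(a), $\mc O_M/p$ is then generated by $p$-th powers and the image of the valuation ring of the algebraically closed field $F_\eta^\sep$. Hence Frobenius is surjective on $\mc O_M/p$.

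The value group of $M$ is $\mathbb Q$, so the completion of $M$ is perfectoid. As $M$ is henselian, it has the same absolute Galois group as its completion. By tilting \cite[Theorem~3.7]{Sc}, this is the absolute Galois group of a field of characteristic $p$. Thus $\cd_p(M)\le1$.

\smallskip
\emph{Step 2: The rank.} In the cases of Step~1 it remains to show that $|\Hom(N_\wp,\Z/p)|\ge m$. The field $L=F_\wp\cap F_\eta^\sep$ is unramified over $F_\eta$, and $\Gal(L)=\Gamma_\wp/N_\wp$. Let $\kappa\subset k(\wp)$ be its residue field. Put $C=\mu_p$ if $\cha(K)=0$, and $C=\Z/p$ otherwise. By inflation and restriction, the cokernel of $H^1(L,C)\to H^1(F_\wp,C)$ embeds in $\Hom(N_\wp,C)$.

If $\cha(K)=0$, this cokernel is $F_\wp^\times/L^\times F_\wp^{\times p}$. It surjects onto $k(\wp)^\times/\kappa^\times k(\wp)^{\times p}$, which has cardinality $m$ by Lemma~\ref{dlog}.

If $\cha(K)=p$, let $\pi$ be a uniformizer of $F_\eta$. Suppose that $a/\pi=b+y^p-y$ with $a\in\wh R_\wp$, $b\in L$ and $y\in F_\wp$. If $y$ has a pole, then $y^p$ and $-b$ have the same leading term. The leading coefficient of $y$ then has its $p$-th power in $\kappa$, and so lies in $\kappa$ by separability of $k(\wp)/k(\eta)$. We can thus reduce the pole order by changing $y$ by an element of $L$, and $b$ accordingly. Eventually $y$ is integral, and then the residue of $a$ lies in $\kappa$. So the cokernel has at least as many elements as the nonzero $\kappa$-vector space $k(\wp)/\kappa$, which has cardinality $m$.

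\smallskip
\emph{Step 3: The remaining case.} Suppose that $\cha(K)=0$ and $[k:k^p]=\infty$. Choose a uniformizer $x\in k(\eta)$ of $k(\wp)$. Then $k(\eta)/k(x)$ is finite and $k(\wp)=k((x))k(\eta)$. Choose distinct elements $a_{ij}$, for $i,j\ge1$, of a $p$-basis of $k$, and put $f_i=\sum_ja_{ij}x^j$.

The $df_i$ are linearly independent in $\Omega^1_{k((x))/k(x)}$. To see this, let $\partial_{ij}$ be the derivation of $k$ dual to $a_{ij}$ in the $p$-basis, extended coefficientwise to $k((x))$. A relation would give a finite identity $\sum c_i\,df_i=\sum b_r\,dz_r$ in $\Omega^1_{k((x))}$, with $z_r\in k(x)$. All but finitely many $\partial_{ij}$ kill every $z_r$. So for each $i$ and large $j$ we get $c_ix^j=0$.

Let $L'/F_\eta$ be finite with residue field $\lambda$. The residue field $k(\wp)\lambda$ of $F_\wp L'$ is a direct factor of the reduced algebra $k((x))\otimes_{k(x)}\lambda$, so the $df_i$ remain independent in $\Omega^1_{k(\wp)\lambda}$. Lift $f_i$ to $\tilde f_i\in\wh R_\wp$. Specialization followed by $\dlog$ sends the symbol $\{\tilde f_1,\dots,\tilde f_n\}\in K_n^M(F_\wp L')/p$ to $\dlog f_1\wedge\dots\wedge\dlog f_n\ne0$. For henselian discretely valued fields of mixed characteristic, the Galois symbol from $K_n^M/p$ to $H^n(-,\mu_p^{\otimes n})$ is bijective \cite[Theorem~5.12]{BK}. Passing to the limit over $L'$, we get $H^n(M,\mu_p^{\otimes n})\ne0$ for all $n$.

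In particular some element of $M$ is not a $p$-th power. As $M$ contains all roots of unity, the $p$-power roots of that element generate a $\Z_p$-extension.
\end{proof}

\subsection{Lifting torsors}\label{lift sec}

In this paper a profinite group is called \emph{small} if it has fewer than $m$ open subgroups. A closed normal subgroup is \emph{cosmall} if the quotient is small. An intersection of fewer than $m$ open normal subgroups is cosmall. Hence, if $\phi$ is a homomorphism from a closed subgroup $G'\subset G$ to a small group, there is a cosmall $G_0\subset G$ with $G_0\cap G'\subset\ker\phi$.

A \emph{horizontal} prime is a height one prime that does not contain $t$. Given a cosmall $\Gamma_0\subset\Gamma$, call a horizontal prime of $R_P$ \emph{$\Gamma_0$-unramified} if $\Gamma_0$ contains the inertia groups of all primes of $\wh R_P$ above it.

\begin{lemma}\label{horizontal}
The local ring at any closed point of a normal model has at least $m$ horizontal primes. If $\Gamma_0\subset\Gamma$ is cosmall, then fewer than $m$ horizontal primes of $R_P$ fail to be $\Gamma_0$-unramified.
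\end{lemma}

\begin{proof}
Let $t,x$ be a system of parameters. For $a\in tT$, a minimal prime over $x-a$ is horizontal, and distinct $a$ give distinct primes. For the second claim, $\Gamma_0$ fixes fewer than $m$ finite extensions of $F_P$, and each is ramified at only finitely many height one primes.
\end{proof}

Let $B\to A$ be a surjection of finite groups with kernel $C$, and let $Y$ be the $A$-torsor over $F_P$ given by a homomorphism $\phi:\Gamma\to A$. A \emph{lift} of $Y$ over a field $L\supset F_P$ is a $B$-torsor $Z$ over $L$ with an isomorphism $Z/C\cong Y_L$. Isomorphism classes of lifts correspond to $C$-conjugacy classes of homomorphisms $\Gal(L)\to B$ that lift the homomorphism induced by $\phi$. In particular, two lifts that are trivial as $B$-torsors are isomorphic as lifts.

\begin{prop}\label{lifting}
For each $\wp$, let $Z_\wp$ be a lift of $Y$ over $F_\wp$. Let $\Gamma_0\subset\Gamma$ be cosmall. Then there are an open subgroup $\Gamma'\supset N$ of $\Gamma$, with fixed field $L$, and a lift $Z$ of $Y$ over $L$, given by $\psi:\Gamma'\to B$, such that:
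\begin{enumerate}[(i)]
\item $Z$ and $Z_\wp$ are isomorphic lifts over the completion of $L$ at each valuation above $\wp$, for every $\wp$;
\item $\psi(\Gamma_0\cap\Gamma')\supset C$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: Spreading out the local lifts.} By resolution of singularities \cite{Li} and further blowing up, there is a morphism of normal models $\mc X_1\to\mc X$ that is an isomorphism away from $P$, whose fiber over $P$ is a curve along which $\mc X_1$ is regular and the reduced closed fiber has strict normal crossings. The proper transform of each $\wp$ meets this curve at a point $Q_1(\wp)$, and these points are distinct. Let $\mc X_{n+1}$ be the blow-up of $\mc X_n$ at the points $Q_n(\wp)$, and let $Q_{n+1}(\wp)$ be the point above $Q_n(\wp)$ on the proper transform of $\wp$.

Fix $\wp$ and write $Q_n=Q_n(\wp)$. Passing to the proper transform changes neither the uniformizer nor the residue field of the branch, so it does not change $F_\wp$. We obtain
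\[
F_P\subset F_{Q_1}\subset F_{Q_2}\subset\dots\subset F_\wp .
\]
We claim that $F^\dagger=\bigcup F_{Q_n}$ is henselian for the valuation $v$ of $F_\wp$. Let $\pi,x$ be regular parameters at $Q_1$, with $\pi$ defining $\wp$. Then $\pi/x^n,x$ are regular parameters at $Q_{n+1}$. An element of $\wh R_{Q_{n+1}}$ that is not divisible by $\pi/x^n$ has the form $ux^j+b\pi/x^n$ with $u$ a unit, so it becomes $x^j$ times a unit after $j$ more blow-ups. Thus each nonzero element of $F^\dagger$ is $\pi^ix^j$ times a unit of $\wh R_{Q_n}$ for large $n$, with $i,j\in\Z$. If $i>0$, it lies in the maximal ideal of $\wh R_{Q_n}$ for large $n$. By Hensel's lemma in these rings, every polynomial $y^d+y^{d-1}+a_{d-2}y^{d-2}+\dots+a_0$ over $F^\dagger$ with all $v(a_i)>0$ has a root. This proves the claim \cite[Theorem~4.1.3]{EP}.

As $F^\dagger$ is dense in $F_\wp$, the two fields have the same absolute Galois group. So for some $n\ge2$, every $Z_\wp$ is induced by a lift $Z_\wp^\circ$ of $Y$ over $F_{Q_{n-1}(\wp)}$.

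\smallskip
\emph{Step 2: Trivializing on the exceptional fiber.} Let $V$ be the fiber of $\mc X_n$ over $P$. Choose an admissible set $\mc P\subset V$, and let $\mc U$ be the set of components of $V\smallsetminus\mc P$. Call the points $Q_n(\wp)\in\mc P$ \emph{outer}. They are the only points at which $V$ meets the rest of the closed fiber.

Every $\xi\in\mc P\cup\mc U$ that is not an outer point lies in a connected affine open subset $W$ of the closed fiber with $W\subset V$. Then $F_P\subset F_W\subset F_\xi$. By Proposition~\ref{known}(c) for $W$, the torsor $Y$ becomes trivial over $F_\xi F^\sep$.

At the outer point $Q_n(\wp)$ there is a single branch $\wp^*$ of $V$. It lies on some $U\in\mc U$ that maps to the point $Q_{n-1}(\wp)$, so that $F_{Q_{n-1}(\wp)}\subset F_U\subset F_{\wp^*}$. By Proposition~\ref{known}(c) again, $Z_\wp^\circ$ becomes trivial over $F_{\wp^*}F^\sep$.

Choose a finite Galois extension $F'/F$ that can replace $F^\sep$ in these finitely many statements, and that contains all roots of $y^{|C|}=1$. Put $L=F_PF'$ and $\Gamma'=\Gal(L)$. Then $L=F'_{P'}$ for a point $P'$ on the normalization $\mc X'$ of $\mc X$ in $F'$. Let $\mc Y\to\mc X'$ agree with the normalization of $\mc X_n$ in $F'$ over a neighborhood of $P'$, and be an isomorphism away from $P'$. This is a proper curve over the complete ring $T$, hence projective, and so a normal model of $F'$. Its fiber $V'$ over $P'$ is finite and surjective over $V$. Choose an admissible set $\mc P'\subset V'$ that contains the preimage of $\mc P$, as well as distinct points $Q_c$, for $c\in C$, outside that preimage. Let $\mc U'$ be the set of components of $V'\smallsetminus\mc P'$.

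\smallskip
\emph{Step 3: Patching.} We choose a lift of $Y$ over $F'_{\xi}$ for each $\xi\in\mc P'\cup\mc U'$. If $\xi$ is a point above $Q_n(\wp)$, take the lift induced by $Z_\wp^\circ$. For all other $\xi$ the torsor $Y$ is trivial over $F'_\xi$ by Step~2, so a lift is given by a homomorphism $\Gal(F'_\xi)\to C$. Take the trivial homomorphism unless $\xi$ is one of the points $Q_c$.

For $\xi=Q_c$, choose a horizontal prime $\mf q_c$ of the complete local ring at $Q_c$ that lies over a $\Gamma_0$-unramified prime of $R_P$. This is possible by Lemma~\ref{horizontal}, because $\mc Y\to\mc X$ is finite on generic fibers. Take a character $\chi_c:\Gal(F'_{Q_c})\to\langle c\rangle$ that is trivial at all branches at $Q_c$ and surjective on inertia at $\mf q_c$. Such a character exists by weak approximation. For the part of order invertible in $K$, use the Kummer character of a uniformizer at $\mf q_c$ that is close to $1$ at the branches. For the $p$-part when $\cha(K)=p$, use the Artin--Schreier--Witt character of $(f,0,\dots,0)$, where $f$ has a simple pole at $\mf q_c$ and vanishes along the branches.

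All the chosen lifts become trivial as $B$-torsors at the branches of $V'$, and so become isomorphic there as lifts. By Proposition~\ref{known}(b), they patch to a $B$-torsor $Z$ over $L$, and the local isomorphisms patch to an isomorphism $Z/C\cong Y_L$.

A valuation of $L$ above $\wp$ comes from a branch at $P'$. Its proper transform passes through a point $\xi\in\mc P'$ above $Q_n(\wp)$, and the completion contains $F'_\xi$. This proves (i). An inertia group at $\mf q_c$ maps into $\Gamma_0\cap\Gamma'$, and on it $\psi$ is $C$-conjugate to $\chi_c$. So the subgroup $C\cap\psi(\Gamma_0\cap\Gamma')$ meets every conjugacy class of the finite group $C$. It therefore equals $C$, which proves (ii).
\end{proof}

\subsection{The kernel at a closed point}\label{point sec}

\begin{defn}
Let $G$ be a profinite group with at most $m$ open subgroups, and let $\omega$ be a family whose image normally generates $G$. Call $(G,\omega)$ \emph{saturated} if the following holds. Let $\alpha:B\to A$ be a surjection of small groups with finite kernel $C$, let $\phi:G\to A$ be a surjection, and let $\theta$ be a family that normally generates $B$ and satisfies $\alpha\theta=\phi\omega$. Then there are a surjection $\psi:G\to B$ and a continuous map $e:S\to C$ with $\alpha\psi=\phi$ and $\psi\omega={}^e\theta$.
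\end{defn}

We make two observations about this situation. First, choose an open normal subgroup $B_0\subset B$ with $B_0\cap C=1$. Putting $\bar B=B/B_0$ and $\bar A=\bar B/C$, we have
\begin{equation}\label{fiber}
B=\bar B\times_{\bar A}A .
\end{equation}
We use bars for the induced maps to the finite groups $\bar A$ and $\bar B$.

Second, suppose that $\psi$ is any homomorphism with $\alpha\psi=\phi$. Then $B=C\psi(G)$, so $\psi(G)$ is normal in $B$ as soon as $C$ normalizes it. If moreover $\psi\omega={}^e\theta$, then $\psi$ is surjective, because $\theta$ normally generates $B$.

\begin{prop}\label{N saturated}
The pair $(N,\iota)$ is saturated.
\end{prop}

\begin{proof}
Every $\Gamma$-conjugate of $N_\wp$ is an $N$-conjugate of some $\gamma_sN_\wp\gamma_s^{-1}$. So $\iota$ normally generates $N$, by Proposition~\ref{generation}. Let $\alpha$, $\phi$, $\theta$ be as in the definition.

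We first descend the data to a finite extension of $F_P$. Choose an open normal subgroup $O\subset\Gamma$ such that $\bar\phi$ kills $O\cap N$ and each of the finitely many maps $\bar\theta_s$ kills $O\cap N_\wp$. Extend $\bar\phi$ to $NO$, trivially on $O$. For $s\in S_\wp$, put $H_s=\gamma_sN_\wp O\gamma_s^{-1}$ and define
\[
\mu_s:H_s\to\bar B,\qquad \mu_s(\gamma_s\,no\,\gamma_s^{-1})=\bar\theta_s(n)\quad(n\in N_\wp,\ o\in O).
\]
This homomorphism lifts $\bar\phi|_{H_s}$, and the pair $(H_s,\mu_s)$ is locally constant in $s$.

By compactness there is an open normal subgroup $\Gamma_2$ of $\Gamma$, with $N\subset\Gamma_2\subset NO$, such that $\Gamma_2\cap\Gamma_\wp\subset N_\wp O$ for all $\wp$. Next choose an open normal subgroup $\Gamma_1$, with $N\subset\Gamma_1\subset\Gamma_2$, such that $(H_s,\mu_s)$ and the coset $\gamma_s(O\cap\Gamma_2)$ are constant on each $\Gamma_1$-orbit in $S$. The fixed field $L_1$ of $\Gamma_1$ is of the form $F'_{P'}$ for a finite separable extension $F'/F$. Let $Y$ be the $\bar A$-torsor over $L_1$ given by $\bar\phi$.

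The branches at $P'$ correspond to the $\Gamma_1$-orbits in $S$. The orbit of $s$ has decomposition group $\Delta_s=\Gamma_1\cap\gamma_s\Gamma_\wp\gamma_s^{-1}\subset H_s$, and $\mu_s|_{\Delta_s}$ defines a lift of $Y$ over the corresponding completion. This lift depends only on the orbit. Indeed, for $s'\in\Gamma_1s$ write $\gamma_{s'}=g\gamma_sh$ with $g\in\Gamma_1$ and $h\in\Gamma_\wp$. Since $\gamma_{s'}\equiv\gamma_s$ modulo $O\cap\Gamma_2$, we get $h\in\Gamma_2\cap\Gamma_\wp\subset N_\wp O$, and then $g\in H_s$. Hence
\[
\mu_{s'}(gxg^{-1})=\mu_s(g)\mu_s(x)\mu_s(g)^{-1}\qquad(x\in\Delta_s).
\]
As $\mu_s(g)$ lies over $\bar\phi(g)$, the two lifts are isomorphic.

Choose a cosmall $\Gamma_0\subset\Gamma_1$ with $\Gamma_0\cap N\subset\ker\phi$, and apply Proposition~\ref{lifting} over $L_1$. We obtain an open subgroup $\Gamma'\supset N$ of $\Gamma_1$ and a lift $\bar\psi:\Gamma'\to\bar B$ of $\bar\phi$. By (i) there, $\bar\psi\iota_s$ is the conjugate of $\bar\theta_s$ by some $e(s)\in C$. Both maps are locally constant in $s$, so $e$ can be chosen locally constant. Using \eqref{fiber}, define $\psi=(\bar\psi|_N,\phi):N\to B$. Then $\alpha\psi=\phi$ and $\psi\iota={}^e\theta$.

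By (ii), each $c\in C$ equals $\bar\psi(g)$ for some $g\in\Gamma_0\cap\Gamma'$. For $n\in N$, the commutator of $g$ and $n$ lies in $\Gamma_0\cap N\subset\ker\phi$. Therefore
\begin{equation}\label{normalizes}
\psi(gng^{-1})=c\,\psi(n)\,c^{-1}.
\end{equation}
So $C$ normalizes $\psi(N)$, and $\psi$ is surjective.
\end{proof}

\begin{prop}\label{Phi saturated}
Each $S_\wp$ is infinite, and the pair $(\Phi,\upsilon)$ is saturated.
\end{prop}

\begin{proof}
Let $\Gamma_0\subset\Gamma$ be cosmall, and let $\ell\ne p$ be a prime. By Lemma~\ref{horizontal} there is a $\Gamma_0$-unramified prime $\mf q$ of $R_P$. Choose $f\in F$ that is a uniformizer at $\mf q$ and has residue $1$ at each generic point of $X$. Let $\Sigma\subset F^\sep$ be the set of $\ell$-th roots of $f$. For each $\wp$, some $y_\wp\in\Sigma$ lies in $F_\wp$, and so is fixed by $N\Gamma_\wp$. Thus $\gamma N\Gamma_\wp\mapsto\gamma(y_\wp)$ defines a continuous $\Gamma$-map $S\to\Sigma$. The group $\Gamma_0$ is transitive on $\Sigma$, since an inertia group above $\mf q$ is. As $\ell$ is arbitrary, $S_\wp$ is infinite. Moreover, for every nonempty finite set $C$ there is a continuous map $e:S\to C$ that is surjective on each $\Gamma_0$-orbit.

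The family $\upsilon$ generates $\Phi$. There are at most $m$ families in a given finite group, so $\Phi$ has at most $m$ open subgroups. Let $\alpha$, $\phi$, $\theta$ be as in the definition. Modulo any open normal subgroup of $B$, the function $s\mapsto\theta_s$ is invariant under an open normal subgroup of $\Gamma$. Since $B$ is small, there is a cosmall $\Gamma_0$ such that $\theta_s$ is constant on $\Gamma_0$-orbits. Choose $e:S\to C$ as above, and let $\psi:\Phi\to B$ correspond to ${}^e\theta$. Then $\alpha\psi=\phi$. The image of $\psi$ is generated by all $C$-conjugates of the images of the $\theta_s$. It is thus normalized by $C$, and $\psi$ is surjective.
\end{proof}

\begin{lemma}\label{back and forth}
If $(G_1,\omega_1)$ and $(G_2,\omega_2)$ are saturated, then there are an isomorphism $\chi:G_1\to G_2$ and a continuous map $c:S\to G_2$ with $\chi\omega_1={}^c\omega_2$.
\end{lemma}

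\begin{proof}
Call a \emph{stage} a small group $A$ together with surjections $\phi_i:G_i\to A$ and a continuous map $c:S\to A$ such that $\phi_1\omega_1={}^c(\phi_2\omega_2)$.

Given a stage and an open normal subgroup $O\subset G_1$, put $B=G_1/(O\cap\ker\phi_1)$, with quotient map $\psi_1$. The map $B\to A$ has finite kernel. Lift $c$ to a continuous map $\tilde c:S\to B$. The family $\theta={}^{\tilde c^{-1}}(\psi_1\omega_1)$ lifts $\phi_2\omega_2$ and normally generates $B$. Saturation gives a surjection $\psi_2:G_2\to B$ lifting $\phi_2$, with $\psi_2\omega_2={}^e\theta$ and $e$ trivial in $A$. Then $(B,\psi_1,\psi_2,\tilde ce^{-1})$ is a stage lying over the given one, and $\ker\psi_1\subset O$. The same can be done with $G_1$ and $G_2$ interchanged.

List the open normal subgroups of both groups by the ordinals less than $m$, allowing repetitions. Start with the trivial stage, apply the above step to each subgroup in turn, and take inverse limits at limit ordinals. The maps $\phi_i$ remain surjective by compactness. At an ordinal $\beta<m$, the group has at most $\max(|\beta|,\aleph_0)<m$ open subgroups, so the process continues. In the inverse limit of all stages, both $\phi_i$ are isomorphisms.
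\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By the last three results there is an isomorphism $\chi:\Phi\to N$ with $\chi\upsilon={}^c\iota$, for a continuous map $c:S\to N$. Replacing $\gamma_s$ by $c(s)\gamma_s$ proves (a).

The group $\Phi$ is generated by pro-$p$ groups, so it is quasi-$p$. Conversely, let $G$ be a finite group generated by elements $g_1,\dots,g_r$ of $p$-power order. Partition $S$ into $r$ nonempty open and closed sets. Over the $i$-th set, map each $N_\wp$ onto $\langle g_i\rangle$, using Proposition~\ref{branch kernel}. This family gives a surjection $\Phi\to G$, which proves (b).

Part (d) and the first assertion of (c) follow from Proposition~\ref{branch kernel}. For the second assertion of (c), consider the following property of a quasi-$p$ group $G$ with at most $m$ open subgroups.
\begin{quote}
$(*)$ If $\alpha:B\to A$ is a surjection of small quasi-$p$ groups with finite kernel $C$, then every surjection $\phi:G\to A$ lifts to a surjection $G\to B$.
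\end{quote}
The proof of Lemma~\ref{back and forth}, with the families omitted, shows that any two such groups satisfying $(*)$ are isomorphic. So it suffices to verify $(*)$ for $N$ and for $p(\Pi_m)$. We use the notation of \eqref{fiber}. Note that a cosmall subgroup contains all but fewer than $m$ elements of any set converging to $1$.

Let $G=N$, and choose a cosmall $\Gamma_0\subset\Gamma$ with $\Gamma_0\cap N\subset\ker\phi$. Fix a basis, converging to $1$, of each free pro-$p$ group $N_\wp$. Infinitely many basis elements lie in $\Gamma_0$, and these are killed by $\phi\iota_s$ for all $s\in S_\wp$. The locally constant function $s\mapsto\bar\phi\iota_s$ takes finitely many values $\delta:N_\wp\to\bar A$. For each value, let $H$ be a Sylow $p$-subgroup of the preimage of $\delta(N_\wp)$ in $\bar B$. Then $H$ maps onto $\delta(N_\wp)$, and $H\cap C$ is a Sylow $p$-subgroup of $C$. Lift $\delta$ to a map $N_\wp\to H$ that sends finitely many of the basis elements in $\Gamma_0$ onto $H\cap C$.

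By \eqref{fiber}, these lifts define a family $\theta$ in $B$ with $\alpha\theta=\phi\iota$. The normal subgroup generated by $\theta$ surjects onto $A$ and contains a Sylow $p$-subgroup of $C$. Its index is thus finite and prime to $p$, so it equals the quasi-$p$ group $B$. Now Proposition~\ref{N saturated} gives $(*)$.

Let $G=p(\Pi_m)$. Extend $\bar\phi$ to an open subgroup $\Pi\supset G$ of $\Pi_m$, which is again free of rank $m$ \cite[Theorem~3.6.2]{RZ}. Choose a cosmall subgroup $\Pi_0$ of $\Pi$ with $\Pi_0\subset\ker\bar\phi$ and $\Pi_0\cap G\subset\ker\phi$. It contains infinitely many elements of a basis of $\Pi$. So $\bar\phi$ has a lift $\bar\psi:\Pi\to\bar B$ with $\bar\psi(\Pi_0)=C$. Put $\psi=(\bar\psi|_G,\phi)$. As in \eqref{normalizes}, $C$ normalizes $\psi(G)$, which is therefore normal in $B=C\psi(G)$. It contains the subgroup $\bar\psi(\Pi_0\cap G)$ of $C$. This subgroup has index prime to $p$ in $C$, because $\Pi/G$ has order prime to $p$. As $B$ is quasi-$p$, we conclude that $\psi(G)=B$.
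\end{proof}

\subsection{Existence of sections}\label{section sec}

Write $\rho:\Gamma\to\Gal(F)$ for the restriction map. Call a real-valued valuation $w$ of $F_P^\sep$ \emph{irrational} if $w\ge0$ on $\wh R_P$, $w>0$ on its maximal ideal, and $w(F_P^\times)\cong\Z^2$. Let $I_w\subset\Gamma_w\subset\Gamma$ be its inertia and decomposition groups. Since $R_P$ is $w$-adically dense in $\wh R_P$, the fields $F$ and $F_P$ have the same completion at $w$. So $\rho$ maps $\Gamma_w$ and $I_w$ isomorphically onto the decomposition and inertia groups of $w|_{F^\sep}$.

We use two theorems of valuation theory. By F.~K.~Schmidt's theorem, any two nontrivial henselian valuations on a field that is not separably closed are dependent \cite[Theorem~4.4.1]{EP}. By a theorem of Koenigsmann, if $\ell$ is an odd prime and the Sylow $\ell$-subgroups of $\Gal(L)$ are isomorphic to $\Z_\ell^2$, then $L$ has a henselian valuation whose value group is not $\ell$-divisible (\cite{Ko1}; see \cite[Theorem~5.4.3]{EP}).

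\begin{lemma}\label{rigid}
If $\sigma:\rho(\Gamma)\to\Gamma$ is a homomorphic section of $\rho$ and $w$ is irrational, then $\sigma\rho(I_w)$ is conjugate to $I_w$ in $\Gamma$.
\end{lemma}

\begin{proof}
Let $L\subset F_P^\sep$ be the fixed field of $\sigma\rho(I_w)$. Then $L_0=L\cap F^\sep$ is the inertia field of $w$ over $F$, and $\Gal(L)\to\Gal(L_0)$ is an isomorphism. Fix an odd prime $\ell\ne p$. The Sylow $\ell$-subgroups of $\Gal(L)\cong I_w$ are isomorphic to $\Z_\ell^2$. So $L$ has a henselian valuation $u$ with $u(L^\times)\ne\ell u(L^\times)$. Extend $u$ to $F_P^\sep$.

Kummer theory gives $L^\times=L_0^\times L^{\times\ell}$. Also $L_0^\times=F^\times L_0^{\times\ell}$, since $w(L_0^\times)=w(F^\times)$ and the $w$-units of $L_0$ are $\ell$-th powers. The nonzero elements of $\mf m_P$ generate $F^\times$, so there is $f\in\mf m_P$ with $u(f)\notin\ell u(L^\times)$. In particular $u|_{L_0}$ is nontrivial. It is henselian because $L_0$ is separably closed in $L$. By Schmidt's theorem, the rank one valuation $w|_{L_0}$ is a coarsening of $u|_{L_0}$.

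We claim that $w$ is also a coarsening of $u$ on $F_P$. For nonzero $b\in\wh R_P$, the element $1+fb^\ell$ is an $\ell$-th power in $\wh R_P$, whereas $u(fb^\ell)\notin\ell u(L^\times)$. This forces $u(fb^\ell)>0$. In particular $u(f)>0$, and the two inequalities give $u(fb)>0$. Now let $a\in\wh R_P$ be nonzero. For any $n$ we can write
\[
a=a_0+\sum_ia_ib_i,\qquad a_0\in R_P,\quad a_i\in\mf m_P^n,\quad b_i\in\wh R_P .
\]
For large $n$ we have $w(a_i)>w(fa)$ for all $i\geq 1$, and then $w(a_0)=w(a)$. The elements $a_i/(fa_0)\in F$ have positive $w$-value, hence positive $u$-value. So $u(a_ib_i)>u(a_0)$, and $u(a)=u(a_0)$. Thus every element of $F_P^\times$ is an element of $F^\times$ times a unit for both $u$ and $w$. The claim follows.

Let $w'$ be the coarsening of $u$ on $F_P^\sep$ that restricts to $w$ on $F_P$. It is $\Gamma$-conjugate to $w$. It is henselian on $L$, so $\Gal(L)\subset\Gamma_{w'}$. Both $w$ and $w'$ are henselian of rank one on $L_0$, so they agree on $F^\sep$ by Schmidt's theorem. Hence $\rho(I_{w'})=\rho(I_w)=\rho(\Gal(L))$. As $\rho$ is injective on $\Gamma_{w'}$, we get $\Gal(L)=I_{w'}$.
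\end{proof}

\begin{lemma}\label{limit}
The group $I_\wp\subset\Gamma$ lies in the closure of the union of the groups $I_w$, for $w$ irrational.
\end{lemma}

\begin{proof}
Let $g\in I_\wp$, and let $E/F_P$ be a finite Galois extension. We must find an irrational $w$ such that $g|_E$ lies in the inertia group of $w|_E$. The integral closure $R$ of $\wh R_P$ in $E$ is a complete normal local domain. It has a prime $\mf P$ above $\wp$ such that $g$ preserves $\mf P$ and acts trivially on $R/\mf P$.

Resolve $\Spec(R)$ by repeatedly blowing up the singular points and normalizing \cite{Li}. The proper transform of the curve defined by $\mf P$ has a unique closed point, since $R/\mf P$ is a complete local domain. Blow up this point repeatedly until the proper transform is regular. All these operations are compatible with $g$. We obtain a $g$-stable two-dimensional regular local ring $R'$ dominating $R$, with parameters $\pi,x$, such that $g$ preserves $(\pi)$ and acts trivially on $R'/(\pi)$.

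Let $w$ be the monomial valuation of $E$ with $w(x)=1$ and $w(\pi)=\sqrt2$. The elements of $R'$ of value at least $r$ form the ideal generated by the $x^i\pi^j$ with $i+j\sqrt2\ge r$. These ideals are $g$-stable, because $(\pi)$ and $(\pi,x)$ are. The residue field of $w$ is that of $R'$, on which $g$ acts trivially. So $g|_E$ lies in the inertia group of $w$. Any extension of $w$ to $F_P^\sep$ is irrational.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sections}]
(a) Suppose that $\sigma$ is a section. The union of the conjugates of its image is compact, and meets $N$ only in the identity. By Lemmas~\ref{rigid} and~\ref{limit}, this union contains $I_\wp$, and hence $N_\wp$. But $N_\wp\ne1$ by Proposition~\ref{branch kernel}.

(b) If $\cha(K)=p$, then $\Gamma_\wp/N_\wp$ is the absolute Galois group of a field of characteristic $p$, so it has $\cd_p\le1$. Its extension by the pro-$p$ group $N_\wp$ therefore splits \cite[I.3.4]{Se}.

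Now let $\cha(K)=0$, let $\wp$ lie on $\eta$, and suppose that $\sigma$ is a section. The residue field of $F_\eta(\mu_p)^\ur$ is imperfect. Lift a $p$-basis of it, and adjoin compatible systems of $p$-power roots of all but one of the lifts. The result is a henselian discretely valued field $L_0\subset F_\eta^\sep$ whose residue field $\kappa$ is separably closed, with $[\kappa:\kappa^p]=p$. Let $\pi$ be a uniformizer of $L_0$, and let $a$ be a unit whose residue is not a $p$-th power. Norms from $L_0(a^{1/p})$ have valuation divisible by $p$, so the symbol $(a,\pi)$ is nontrivial. Thus $H^2(L_0,\mu_p)\ne0$.

The group $\Gal(L_0)\subset I_\eta$ lies in the image of $\Gamma_\wp$. Let $L\supset F_\wp L_0$ be the fixed field of $\sigma(\Gal(L_0))$. Then $\Gal(L)\to\Gal(L_0)$ is an isomorphism, and in particular $L^\times=L_0^\times L^{\times p}$. By Lemma~\ref{inertia}(a), the field $F_\wp L_0$ has the same value group as $L_0$. Let $L'$ be maximal among the fields between $F_\wp L_0$ and $L$ with this value group. Its residue field $\lambda$ is algebraic over $k(\wp)^\sep$. So $\lambda$ is separably closed and is not algebraic over $\kappa$.

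Suppose that $\lambda$ is imperfect. Then $\lambda^\times/\kappa^\times\lambda^{\times p}$ is infinite by Lemma~\ref{dlog}. On the other hand, $L^\times/\mc O_{L_0}^\times L^{\times p}$ is generated by $\pi$, and so is finite. Hence some unit $f$ of $L'$ is trivial in the second group but has nontrivial residue in the first. After multiplying by a unit of $L_0$, we may assume that $f=y^p$ with $y\in L$, while the residue of $f$ is not in $\lambda^p$. Then $L'(y)$ has degree $p$ and residue degree $p$ over $L'$, contradicting maximality.

So $\lambda$ is algebraically closed. A henselian discretely valued field of characteristic zero with algebraically closed residue field has trivial Brauer group \cite[II.3.3]{Se}. The isomorphism $H^2(L_0,\mu_p)\to H^2(L,\mu_p)$ thus factors through $H^2(L',\mu_p)=0$, a contradiction.
\end{proof}

\end{document}
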